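# Signatures of Supersymmetry at Strong Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersymmetry gives the inflaton a scalar partner that can appear in the squeezed limit of the bispectrum. Baumann and Green identified the technically natural versions of this scenario for weak mixing between the two fields. We remove that restriction. First, we show that gravity-mediated supersymmetry breaking imposes a sum rule relating the squeezed-limit exponent, the mixing and one cubic coupling. An ordinary scalar need not obey it. Second, we compute the one-loop correction to the partner's static mass in de Sitter space, exactly in the mixing and the mass. Third, we find that a single chiral multiplet can be light, strongly mixed and radiatively stable. At fixed scalar amplitude $A_s$, its mass correction has no exponential enhancement and scales as $f_{\rm NL}^2A_sH^2$.

## 1 Introduction

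Inflation may be our only access to supersymmetry (SUSY) if superpartners are too heavy for colliders. Would we recognize a superpartner in cosmological data? Can it couple strongly enough to be seen without destabilizing its own mass?

Baumann and Green [1] argued that SUSY provides the inflaton with a scalar partner $\sigma$ of mass near the Hubble scale $H$. A mixing $\rho\,\sigma\dot\pi$ with the inflaton fluctuation $\pi$ then realizes quasi-single-field inflation [2], in which

$$
\lim_{k_L\to0}B_\zeta=\tfrac{12}{5}f_{\rm NL}\,P_\zeta(k_L)P_\zeta(k_S)\Big(\frac{k_L}{k_S}\Big)^{\Delta},\qquad \Delta(3-\Delta)=\frac{m_{\rm eff}^2}{H^2}. \tag{1.1}
$$

For $m_{\rm eff}>\frac32H$ the two complex values of $\Delta$ combine into an oscillation. Using cutoff estimates of loops, they found two natural SUSY models with $\lambda\equiv\rho/H<1$. Later work [3] developed the effective theory and its phenomenology.

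Two issues remain. Any scalar of the right mass produces (1.1), so the signal does not identify SUSY. Moreover, current data are mainly sensitive to strong mixing [4], which the classification in [1] does not cover.

The strongly mixed theory has recently been solved at tree level. Huenupi et al. [5] found the mode functions and the power spectrum, and exact bispectra followed [6–8]. In these works the couplings are free parameters. Naturalness has been assessed by dimensional analysis [4, 9], and loops have been studied in single-field approximations [10]. Pinol [7] left open whether the exponential amplification of the modes carries over to loops.

We have two goals:

1. We look for a relation among bispectrum parameters that is specific to SUSY. The result is the sum rule (2.6).
2. We replace the loop estimates by a calculation valid at any mixing, eqs. (3.1)–(3.6), and use it to enlarge the list of natural models.

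The sum rule is a relative of the supertrace formula [11]. For straight trajectories it reduces to the mass formula of [1, 12]. The closest results with a turn are the sound-speed inequality of Hetz and Palma [13] and the observation that rapid turns in supergravity tend to be tachyonic [14]. That field-space curvature enters the cubic action is known from [15].

Section 2 derives the sum rule. Section 3 treats radiative corrections. Section 4 presents a natural model at strong mixing, and Section 5 concludes. Three appendices contain the calculations with mode functions.

## 2 A Supersymmetric Sum Rule

### 2.1 The Inflaton Multiplet

*Assumptions.* As in [1], a nilpotent field $X$ carries the vacuum energy. The inflaton $\varphi$ belongs to a separate chiral multiplet with scalar component $\Phi=(s+i\varphi)/\sqrt2$. An $R$-symmetry and a shift symmetry of the Kähler potential restrict the two-derivative theory to

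$$
K_{\rm tot}=K(s)+e^{Y(s)/M_{\rm pl}^2}X^\dagger X,\qquad W=\sqrt3\,HM_{\rm pl}\,e^{h(\Phi)/2M_{\rm pl}^2}X, \tag{2.1}
$$

with $h$ holomorphic. The scalar potential is $3H^2M_{\rm pl}^2\exp[({\rm Re}\,h+K-Y)/M_{\rm pl}^2]$.

We take the decoupling limit, $M_{\rm pl}\to\infty$ at fixed $H$ and $\dot\varphi$. Up to a constant, the bosonic Lagrangian becomes

$$
\mathcal L=-\tfrac12g(s)\big[(\partial s)^2+(\partial\varphi)^2\big]-V,\qquad g=\tfrac12K'',\qquad V=3H^2({\rm Re}\,h+K-Y). \tag{2.2}
$$

Scale invariance requires $\partial_\varphi V$ to be constant. Since $h$ is holomorphic, it must then be linear. Hence

$$
\partial_s^2V=6cH^2g,\qquad c\equiv1-Y''/K''. \tag{2.3}
$$

Minimal coupling gives $c=1$ and sequestering gives $c=\frac23$. By gravity mediation we mean that $c$ and its derivatives on the scale of variation of $g$ are at most of order one. The function $g$ is arbitrary.

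*Background.* Stationary solutions have constant $s$ and constant $Q\equiv g\dot\varphi=-\partial_\varphi V/3H$. They sit at extrema of $E(s)\equiv V+Q^2/2g$. The linear term in $h$ can place this extremum anywhere, which is how the tadpole of $s$ is cancelled.

The canonically normalized fluctuations $\sigma$ and $\pi$ have

$$
\mathcal L_2=-\tfrac12(\partial\pi)^2-\tfrac12(\partial\sigma)^2-\tfrac12m^2\sigma^2+\rho\,\sigma\dot\pi,\qquad \rho=\frac{Qg'}{g^2},\qquad m_{\rm eff}^2\equiv m^2+\rho^2=\frac{E''}{g}. \tag{2.4}
$$

We normalize $g=1$ on the background and take $\rho>0$. The curvature perturbation is $\zeta=-H\pi/\dot\varphi$, and $\Lambda\equiv\dot\varphi/\rho=1/g'$ is the scale on which the metric varies.

### 2.2 The Sum Rule

Expand (2.2) to cubic order. The term $-\frac12g'\sigma(\partial\sigma)^2$ is removed by $\sigma\to\sigma-\frac14g'\sigma^2$, which leaves

$$
\mathcal L_3=-\frac{\rho}{2\dot\varphi}\,\sigma(\partial\pi)^2+\frac{\kappa}{\dot\varphi}\,\sigma^2\dot\pi-\mu\,\sigma^3,\qquad \kappa=\tfrac12g''\dot\varphi^2-\tfrac14\rho^2. \tag{2.5}
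$$

We also have $m^2=\partial_s^2V-\frac12g''\dot\varphi^2$. Eliminating $g''$ and using (2.3) gives

$$
\boxed{\,m_{\rm eff}^2=\tfrac34\rho^2-\kappa+6cH^2\,} \tag{2.6}
$$

at any mixing.

*What is special to SUSY.* Every shift-symmetric two-field sigma model has a kinetic term of the form (2.2) in suitable coordinates. Without SUSY, however, $\partial_s^2V$ is arbitrary, so $\rho$, $m_{\rm eff}$, $\kappa$ and $\mu$ are independent. With SUSY, the force that holds the inflaton on its turn is holomorphic and cannot contribute to $\partial_s^2V$.

There is no further constraint at cubic order, because $g'$, $g''$ and $g'''$ can be chosen to give any $\rho$, $m_{\rm eff}$ and $\mu$. At weak mixing, (2.6) merely measures $c$. For $\lambda^2\gg6|c|$ it is a test, since it demands a cancellation among three terms that are generically of order $\rho^2$.

*Geometry.* The Gaussian curvature of the field space is $\mathbb K=-\frac12(\ln g)''$, so that $\mathbb K\dot\varphi^2=\frac14\rho^2-\kappa$. The sum rule becomes

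$$
m_{\rm eff}^2=\tfrac12\rho^2+\mathbb K\dot\varphi^2+6cH^2. \tag{2.7}
$$

Some examples are:

| Kähler geometry | $g$ | $m_{\rm eff}^2-6cH^2$ |
|---|---|---|
| cubic $K$, as in [1] | $1+s/\Lambda$ | $\rho^2$ |
| flat | $e^{s/\Lambda}$ | $\rho^2/2$ |
| hyperbolic | $(1-s/2\Lambda)^{-2}$ | $\rho^2/4$ |
| logarithmic | $(1-s/\Lambda)^{-1}$ | $0$ |

The first row reproduces the finding of [1] that strong mixing makes the partner heavy. The last row shows that this depends on the choice of $K$.

*Observability.* The coupling $\kappa$ cannot be redefined away or traded for $\mu$. In Appendix A we show that the leading singularity of the bispectrum in $k_t=k_1+k_2+k_3$ is

$$
B_\zeta\ \propto\ \big(\kappa-\tfrac14\rho^2\big)\,k_t^{-1\pm i\lambda/2}, \tag{2.8}
$$

with a nonzero coefficient that does not depend on $\mu$. The squeezed limit gives $m_{\rm eff}$, the exponent in (2.8) gives $\lambda$, and the residue gives $\kappa$. The sum rule is therefore a statement about the bispectrum. In practice it would be tested by fitting the exact shapes of [7].

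### 2.3 Additional Superfields

Now take $n$ chiral multiplets with real coordinates $\phi^I$, and let $K$, $Y$ and $h$ in (2.1) depend on all of them. The inflaton moves along a holomorphic isometry. Superhorizon fluctuations obey the standard covariant equation [16]

$$
(D_t^2+3HD_t+\mathcal M^2)\,\delta\phi=0,\qquad {\rm Tr}\,\mathcal M^2=\nabla^2V+R_{IJ}\dot\phi^I\dot\phi^J .
$$

In a frame carried along by the isometry, $D_t=\partial_t+A$, where $A_{IJ}=\nabla_J\dot\phi_I$ is constant and antisymmetric. Its eigenvalues are $\pm i\omega_j$. The fermions couple to the same connection, so the $\omega_j$ are their chemical potentials.

For $\delta\phi\propto a^{-\Delta}$, the numbers $(\frac32-\Delta)H$ are the eigenvalues of

$$
\begin{pmatrix}-A&1\\ \frac94H^2-\mathcal M^2&-A\end{pmatrix}.
$$

They come in opposite pairs. The trace of the square of this matrix gives $H^2\sum_{\rm pairs}\Delta(3-\Delta)={\rm Tr}\,\mathcal M^2-{\rm Tr}A^2$. The Goldstone pair $\Delta=0,3$ drops out, and ${\rm Re}\,h$ is harmonic. Therefore

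$$
H^2\sum_{i=1}^{2n-1}\Delta_i(3-\Delta_i)=2\sum_{j=1}^n\omega_j^2+R_{IJ}\dot\phi^I\dot\phi^J+6H^2\big(n-K^{i\bar\jmath}Y_{i\bar\jmath}\big). \tag{2.9}
$$

For $n=1$ we have $\omega=\rho/2$ and recover (2.7). We keep a single multiplet from now on.

## 3 Naturalness at Any Mixing

### 3.1 Protection from Supersymmetry

At strong mixing, the potential in (2.2) contains a large SUSY-breaking term, $3H^2{\rm Re}\,h$. One might expect loops to turn it into a large mass.

They do not, because this term is linear in $\Phi$. A linear source produces no vertices and does not change the propagators at fixed background. Up to terms proportional to $H^2$, the rest of the Wilsonian action is that of a rigid SUSY theory without a superpotential. By the non-renormalization theorem [17], only D-terms are generated. These give no potential at $\dot\varphi=0$, and their two-derivative part is again a Kähler metric.

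To all orders, ultraviolet physics therefore only changes $g$ and $c$ and adds higher-derivative operators. The first two changes preserve (2.6). Four-derivative operators suppressed by a scale $\Lambda_\star$ correct it at relative order $\dot\varphi^2/\Lambda_\star^4$, which we assume to be small.

This argument does not control modes near the horizon. For $m^2<0<m_{\rm eff}^2$ they are exponentially amplified, and their effect has to be computed.

### 3.2 The Exact One-Loop Correction

*The mass shift.* At one loop, the equations for $s$ and for $Q$ acquire the terms $\langle\partial\mathcal L_2/\partial s\rangle$ and $\langle\partial\mathcal L_2/\partial\dot\varphi\rangle$. In dimensional reduction, the variation of the field normalization drops out by the linear field equations. What remains is

$$
\langle\delta\mathcal L_2\rangle=-\tfrac12\delta m^2\langle\sigma^2\rangle+\delta\rho\,\langle\sigma\dot\pi\rangle=-\tfrac12\delta m_{\rm eff}^2\langle\sigma^2\rangle+\delta\rho\,\langle\sigma p\rangle,\qquad p\equiv\dot\pi+\rho\sigma .
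$$

The inflatino is massless, and its Kähler connection is pure gauge for constant $s$. It is thus conformally equivalent to a free fermion in flat space and contributes only local terms.

Eliminating $\dot\varphi$ in favor of $Q$ turns the condition $E'=0$ into

$$
E'+\mathcal T=0,\qquad \mathcal T=\tfrac12(m_{\rm eff}^2)'\langle\sigma^2\rangle-\rho'\langle\sigma p\rangle,\qquad \delta m_{\rm eff}^2\equiv\mathcal T'/g . \tag{3.1}
$$

Primes denote derivatives of the functions (2.4) at fixed $Q$. We call $\delta m^2_{\rm eff}$ the static mass correction. It is the analogue of the Coleman–Weinberg mass on a rolling background.

*Tree-level input.* Let $x=m_{\rm eff}^2/H^2>0$, $\beta=x-2$ and $\nu=\frac32-\Delta$. Define

$$
R_a=\prod_\pm\frac{\Gamma(a\pm\frac\nu2)^2}{\Gamma(a\pm\frac\nu2+\frac{i\lambda}2)\,\Gamma(a\pm\frac\nu2-\frac{i\lambda}2)},\qquad R\equiv R_{3/4},\qquad\tilde R\equiv R_{1/4}. \tag{3.2}
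$$

The result of [5] is that the scalar amplitude equals $A_s=RH^4/4\pi^2\dot\varphi^2$.

*Result.* Cut off the physical momentum at $ZH$ and discard powers of $Z$. In Appendix B we prove that, in the Bunch–Davies state,

$$
\frac{2\pi^2\langle\sigma^2\rangle}{H^2}=F_1=\frac{3\lambda^2-4\beta}{8}M+\frac{3\lambda^2}{16}D-\frac\lambda2L_1+\frac{4+4\beta-7\lambda^2}{32}, \tag{3.3}
$$

$$
\frac{2\pi^2\langle\sigma p\rangle}{H^3}=G_2=\frac{15\lambda^2-8\beta-12}{24}G_0-\frac\beta6L_1-\frac{5\lambda}{96}(4\beta M+R)+\frac{7\lambda}{192}(8+2\beta-\lambda^2), \tag{3.4}
$$

where

$$
D=\frac R2+\frac{\beta(2-R-\tilde R)}{2\lambda^2},\qquad G_0=\frac\lambda4(2M-1+D),\qquad L_1=\frac{\lambda(2\beta D-\beta+R)}{8(4+\lambda^2)}. \tag{3.5}
$$

Everything is given by Gamma functions except for one quantity,

$$
M=\tfrac12\big[\ln2Z-{\rm Re}\,\psi(\tfrac{i\lambda}2)\big]-\frac{\lambda\sinh\pi\lambda}{4\pi}\,{\rm Re}\big[a_0^*b_1+b_0^*a_1\big]. \tag{3.6}
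$$

Here $\psi$ is the digamma function, and

$$
a_j=\int_0^\infty\! dr\,r^j\chi,\qquad b_j=\int_0^\infty\! dr\,r^j\coth r\;\chi,\qquad \chi(r)=e^{i\lambda r}\,{}_2F_1\big(\tfrac12-\nu,\tfrac12+\nu;1-i\lambda;\tfrac{1-\coth r}2\big). \tag{3.7}
$$

The contour is tilted into the upper half-plane. For $x\le2$, $b_0$ is defined by the continuation (A.4). The poles of individual terms at $x=2$ cancel.

Dimensional reduction differs from this cutoff only by polynomials in $\lambda$ and $\beta$, because the difference is fixed by the large-momentum series (B.2). Up to such local terms, eqs. (3.1)–(3.7) give the one-loop static mass for every Kähler potential and every mixing.

*Checks.* The divergent part of (3.3) is $\langle\sigma^2\rangle\supset(2H^2-m^2-\frac14\rho^2)\ln Z/8\pi^2$, as required by short-distance perturbation theory. As $\lambda\to0$, $M$ tends to the free-field value $\frac12\ln2Z-\frac14[\psi(\frac12+\nu)+\psi(\frac12-\nu)]$. The apparent pole of $L_1$ at $\lambda^2=-4$ is absent, because there $R=1/\tilde R=\beta/(\beta+2)$.

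## 4 A Light Partner at Strong Mixing

### 4.1 The Model

Consider the Kähler metric

$$
\frac1{g(s)}=1-\frac s\Lambda+\frac\xi3\frac{s^3}{\Lambda^3},\qquad|\xi|\lesssim1, \tag{4.1}
$$

with the background at $s=0$. Eqs. (2.3) and (2.4) give

$$
m_{\rm eff}^2=6cH^2,\qquad\gamma\equiv\frac{\Lambda E'''}{H^2}=\xi\lambda^2+O(1). \tag{4.2}
$$

The mass is independent of the mixing, while the self-coupling $\gamma$ grows with it. For $0<c<\frac38$ the exponent $\Delta$ is real.

The absence of an $s^2$ term in (4.1) is a choice, like the absence of a quartic Kähler term in Model I of [1]. We must check that loops respect it. Light isocurvature modes with large mixing have been considered before without SUSY [18].

### 4.2 The Squeezed Limit

Changing $\xi$ changes only the $\sigma^3$ vertex, so the bispectrum is affine in $\gamma$. The large-mixing behavior of such vertices was examined in [6, 7]. Here we need the explicit coefficient for a light field.

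For $0<\Delta<\frac12$ and $\lambda\to\infty$, Appendix C shows that the part of (1.1) proportional to $\gamma$ is

$$
f_{\rm NL}=-\tfrac56\gamma\,\mathcal C(\Delta),\qquad \mathcal C=\frac{\sqrt\pi\,(1-\Delta^2)\,\Gamma(\Delta)^2\,\Gamma(\frac32-\Delta)\,\Gamma(1-2\Delta)}{2\,\Gamma(\frac\Delta2)^2\,\Gamma(\frac{3-\Delta}2)\,\Gamma(\frac{5-3\Delta}2)}. \tag{4.3}
$$

This amplitude is of order $\xi\lambda^2$.

As $\Delta\to0$ we have $\mathcal C\to\frac16$, which can be checked classically. Outside the horizon, $3H\dot\sigma=-m_{\rm eff}^2\sigma-\frac12E'''\sigma^2$ and $\dot\zeta=H\sigma/\Lambda$. Integrating from an initial value $\sigma_*$ gives $\zeta=\frac{3}{x\Lambda}\big(\sigma_*-\frac{\gamma}{4x\Lambda}\sigma_*^2\big)$. Hence $f_{\rm NL}=-\frac5{36}\gamma$, in agreement with (4.3).

### 4.3 Radiative Stability

*Amplified modes.* For $\lambda\to\infty$ at any fixed $x>0$, Appendix C gives

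$$
\langle\sigma^2\rangle\simeq A_s\Lambda^2S(x),\qquad\langle\sigma p\rangle=O(A_s\Lambda^2H/\lambda), \tag{4.4}
$$

$$
S=\frac{5x+2x^2-2(4+x)q}{30},\qquad q=4\left[\frac{\Gamma(\frac{1+\Delta}2)\,\Gamma(2-\frac\Delta2)}{\Gamma(\frac\Delta2)\,\Gamma(\frac{3-\Delta}2)}\right]^2 . \tag{4.5}
$$

The function $S$ is bounded. It behaves as $x/6$ for small $x$, equals $\frac15$ at $x=2$, and tends to $\frac38$ for large $x$.

The factor $R\propto e^{\pi\lambda}/\lambda$ has been absorbed entirely into the measured $A_s$. However large the mixing, $\sigma$ explores only a fraction $\sqrt{A_sS}$ of the scale $\Lambda$. For the background equations, this answers the question raised in [7].

Insert (4.4) into (3.1). We have $\Lambda x'=\gamma-x$, $\Lambda^2x''=O(\lambda^2)$, $\Lambda\lambda'=O(\lambda)$ and $\partial_\lambda\ln R\to\pi$. Therefore

$$
\frac{\delta m_{\rm eff}^2}{H^2}=A_s\Big[\tfrac12\gamma^2\,\Sigma(x)+O\big(|\gamma|\lambda+\lambda^2\big)\Big],\qquad\Sigma\equiv\frac{\partial_x(RS)}{R}. \tag{4.6}
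$$

In this limit $R$ depends on $x$ through the factor $[\Gamma(\frac\Delta2)\Gamma(\frac{3-\Delta}2)]^2$, which gives $\Sigma(0)=-\frac16$ and $\Sigma(2)\approx-0.22$. For $|\gamma|\gg\lambda$ and $\Delta<\frac12$, we can eliminate $\gamma$ with (4.3):

$$
\boxed{\ \frac{\delta m_{\rm eff}^2}{H^2}\simeq\frac{18\,\Sigma}{25\,\mathcal C^2}\,f_{\rm NL}^2A_s\ \xrightarrow{\ \Delta\to0\ }\ -\frac{108}{25}f_{\rm NL}^2A_s\ } \tag{4.7}
$$

With $A_s=2.1\times10^{-9}$, even $f_{\rm NL}=100$ shifts the squared mass by only about $10^{-4}H^2$.

More generally, (4.6) is at most of order $A_s\lambda^4$, which is small for $\lambda\ll A_s^{-1/4}\approx150$. Reheating before nucleosynthesis already requires $\lambda\lesssim60$ [7].

*Ultraviolet modes.* Threshold corrections depend on the completion and can only be estimated. By Section 3.1 they act through $g$, with $\delta g\sim\Lambda_{\rm uv}^2/16\pi^2\Lambda^2$. For the cutoff $\Lambda_{\rm uv}^2\sim\dot\varphi$ adopted in [1], this gives

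$$
\frac{\delta m_{\rm eff}^2}{H^2}\sim\frac{\lambda^4}{8\pi}\sqrt{\frac{A_s}R},
$$

which is exponentially small at large mixing. Without SUSY, a potential of size $\Lambda_{\rm uv}^4/16\pi^2$ would be allowed. The same estimate would then give $\delta m_{\rm eff}^2\sim\rho^2/16\pi^2$, which exceeds $H^2$ for $\lambda>4\pi$.

### 4.4 Summary

- For given $c$, a single multiplet allows a three-parameter family of bispectra, singled out by (2.6).
- The mass of the partner grows with the mixing unless $(1/g)''$ nearly vanishes.
- When it does, the partner stays at the Hubble scale and $f_{\rm NL}$ can be of order $\lambda^2$.
- The one-loop static mass correction is then small throughout the range of mixings allowed by reheating.

## 5 Conclusions

A Hubble-mass scalar suggests supersymmetry but does not establish it. At strong mixing one can say more, because holomorphy ties the squeezed limit to another feature of the same bispectrum. A measured violation of (2.6) by much more than $H^2$ would exclude a gravity-mediated, two-derivative inflaton multiplet as the sole origin of the signal.

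Strong mixing is also compatible with naturalness. The one-loop correction can be computed exactly, and at fixed $A_s$ and $m_{\rm eff}$ it grows only as a power of the mixing.

Our results hold in the decoupling limit and for the two-derivative theory. We computed the static mass, and not the on-shell shift of $\Delta$, which needs the self-energy at nonzero frequency. Eq. (4.3) covers the $\sigma^3$ vertex for $\Delta<\frac12$; for heavier fields one should use the integral representations of [6–8]. It would be interesting to impose (2.6) in the Planck analyses of [4, 7], where it would remove one free coupling.

## Appendix A: Mode Functions

*Solutions.* Set $H=1$ and $z=k/a$, and write $\sigma_k=k^{-3/2}z\,u$ and $p_k=k^{-3/2}z^2v$. The field equations give $\pi_k=k^{-3/2}(zv'-v)$ and

$$
u''+\Big(1+\frac\beta{z^2}\Big)u=\frac\lambda zv,\qquad v''+v=\frac\lambda zu. \tag{A.1}
$$

The use of the momentum to symmetrize the coupling also appears in [19]. The function $\chi$ in (3.7) solves

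$$
\chi''+\Big(\lambda^2+\frac{\beta}{\sinh^2r}\Big)\chi=0 .
$$

Let $\chi_+=\chi$, and let $\chi_-$ be the same function with $\lambda\to-\lambda$. The solutions of [5] can then be written as

$$
\Psi_\pm=(u_\pm,v_\pm)=-\int_0^\infty dr\,e^{iz\coth r}\,\big(i\chi_\pm',\,\lambda\chi_\pm\big). \tag{A.2}
$$

The contour leaves $r=0$ downward and goes to infinity, within ${\rm Re}\,r>0$, in a direction where $\chi_\pm$ decays. Integration by parts gives $u=z\int dr\,e^{iz\coth r}\chi/\sinh^2r$. Eq. (A.1) then follows from $\coth^2r-1=1/\sinh^2r$.

*Normalization.* For large $z$ the integral is dominated by large $r$, where $\coth r\simeq1+2e^{-2r}$. This gives

$$
\Psi_\pm\simeq-I(\theta)\,(i\theta,\lambda)\Big|_{\theta=\pm i\lambda},\qquad I(\theta)=\tfrac12\Gamma(-\tfrac\theta2)(-2iz)^{\theta/2}e^{iz}. \tag{A.3}
$$

These are orthogonal positive-frequency modes. Requiring $N_\pm|\Psi_\pm|^2\to\frac12$ fixes their weights in the Bunch–Davies state:

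$$
N_\pm=\frac{e^{\mp\pi\lambda/2}\sinh(\pi\lambda/2)}{2\pi\lambda},\qquad N_++N_-=\frac{\sinh\pi\lambda}{2\pi\lambda}.
$$

*Late times.* For $x>2$ we have $v_+(0)=-\lambda a_0$ and $v_+'(0)=-i\lambda b_0$. For $v_-$, replace $a_0$ and $b_0$ by their conjugates. Since $\pi\to-k^{-3/2}v(0)$, the result of [5] says that $\langle v(0)^2\rangle=R/2$.

To find $\langle v'(0)^2\rangle$, take $0<\nu<\frac12$ and put $\ell=\frac12-\nu$. The operator $(\ell\coth r-\partial_r)/(\ell-i\lambda)$ maps $\chi$ to the same function with index $1-\nu$. Integrating over $r$ gives

$$
b_0(\nu)=(1-i\lambda/\ell)\,a_0(1-\nu). \tag{A.4}
$$

Hence $2\langle v'(0)^2\rangle=(1+\lambda^2/\ell^2)R(1-\nu)=\tilde R$. Other values of $\nu$ follow by analyticity.

*Total-energy singularity.* Singularities at $k_t=0$ come from early times, so we may integrate by parts in (2.5). Use

$$
\sigma(\partial\pi)^2\cong\tfrac12\pi^2\Box\sigma-\sigma\pi\Box\pi,\qquad\Box\sigma=m^2\sigma-\rho\dot\pi,\qquad\Box\pi=\rho(\dot\sigma+3H\sigma).
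$$

Then $\mathcal L_3$ reduces to $(\kappa-\frac14\rho^2)\sigma^2\dot\pi/\dot\varphi$ plus terms without derivatives.

By (A.3), each leg is a sum over $\epsilon=\pm$ of waves $C_\epsilon\,e^{iz}z^{i\epsilon\lambda/2}$, with $|C_\epsilon|^2\propto e^{-\epsilon\pi\lambda/2}$. Let $\bar\epsilon=\epsilon_1+\epsilon_2+\epsilon_3$. The time integral of the derivative term is proportional to

$$
\Big(\sum_j\epsilon_jk_j\Big)\,\Gamma\big(1+\tfrac{i\bar\epsilon\lambda}2\big)\,(-ik_t)^{-1-i\bar\epsilon\lambda/2}.
$$

Terms without derivatives are less singular by one power of $k_t$. For $\bar\epsilon=\pm3$ the prefactor equals $\pm k_t$, so only $\bar\epsilon=\pm1$ gives a leading singularity.

The power $k_t^{-1-i\lambda/2}$ arises from the channel $(++-)$ and from the conjugate of $(--+)$. Their moduli differ by a factor $e^{\pi\lambda}$, so they cannot cancel. The sum over permutations is proportional to $\sum_jk_j^{1-i\lambda}$, which does not vanish identically at $k_t=0$. This proves (2.8).

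## Appendix B: The One-Loop Integrals

We take $x>2$ and $\nu\ne0$. The result extends to all $x>0$ by analyticity, since the integrals for $\langle\sigma^2\rangle$ and $\langle\sigma p\rangle$ converge in the infrared there. The method is that of the Kramers and Hellmann–Feynman relations of atomic physics.

*Moment relations.* Define the symmetrized correlators

$$
F=\langle u^2\rangle,\qquad G=\langle uv\rangle,\qquad J=\langle v^2\rangle,\qquad L=\tfrac12\langle u'v-uv'\rangle .
$$

Differentiating, and eliminating $\langle u'^2\rangle$, $\langle v'^2\rangle$ and $\langle u'v'\rangle$ with (A.1), gives

$$
\begin{aligned}
\text{(i)}\quad&\tfrac12F'''+2F'+\frac{2\beta}z\Big(\frac Fz\Big)'-\frac{2\lambda G'}z+\frac{\lambda G}{z^2}-\frac{2\lambda L}z=0,\\
\text{(ii)}\quad&\tfrac12J'''+2J'-\frac{2\lambda G'}z+\frac{\lambda G}{z^2}+\frac{2\lambda L}z=0,\\
\text{(iii)}\quad&\tfrac12G'''+2G'+\frac\beta z\Big(\frac Gz\Big)'-\frac{\beta L}{z^2}-\frac{\lambda(F+J)'}z+\frac{\lambda(F+J)}{2z^2}=0,\\
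\text{(iv)}\quad&2L'+\frac{\beta G}{z^2}-\frac{\lambda(J-F)}z=0.
\end{aligned}\tag{B.1}
$$

Let $F_n=\int dz\,z^nF$, and similarly for the other functions. At both ends we discard power divergences and keep logarithms. The moments $F_1$ and $G_2$ are those in (3.3) and (3.4), and we define $M=F_{-1}$.

In an integration by parts, only the constant terms at the two ends survive. At large $z$, eqs. (B.1) and the vacuum normalization give

$$
F\simeq\frac12+\frac{3\lambda^2-4\beta}{16z^2},\quad J\simeq\frac12+\frac{3\lambda^2}{16z^2},\quad G\simeq\frac\lambda{4z}+\frac{\lambda(5\lambda^2-6\beta-4)}{32z^3},\quad L=O(z^{-4}). \tag{B.2}
$$

At small $z$, eq. (A.1) has two solutions with $u\sim z^{1/2\pm\nu}$ and two with integer powers:

$$
\Psi_e\simeq\Big(\frac{\lambda z}\beta,\ 1+\frac{\lambda^2-\beta}{2\beta}z^2\Big),\qquad\Psi_o\simeq\Big(\frac{\lambda z^2}{\beta+2},\ z\Big).
$$

Only the squares of $\Psi_e$ and $\Psi_o$ give constant boundary terms below. All other products have non-integer powers or the wrong parity. The two squares have weights $R/2$ and $\tilde R/2$, and contribute

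$$
F=O(z^2),\qquad J\simeq\frac R2+\Big[\Big(\frac{\lambda^2}\beta-1\Big)R+\tilde R\Big]\frac{z^2}2,\qquad G\simeq\frac{\lambda R}{2\beta}z,\qquad L\simeq\frac{\lambda R}{4\beta}. \tag{B.3}
$$

Now integrate (ii), (iv), $z\,$(iii), $z^2$(i), $z^2$(ii), $z^2$(iv) and $z^3$(iii), in this order:

$$
\begin{aligned}
\lambda G_{-2}-2\lambda L_{-1}&=1-\tfrac12(R+\tilde R)+\lambda^2R/2\beta,\\
\beta G_{-2}-\lambda(J-F)_{-1}&=\lambda R/2\beta,\\
2G_0+\beta L_{-1}-\tfrac\lambda2(F+J)_{-1}&=-\tfrac\lambda2+\lambda R/4\beta,\\
4F_1+2\beta M-3\lambda G_0+2\lambda L_1&=\tfrac18(4+4\beta-\lambda^2),\\
4J_1-3\lambda G_0-2\lambda L_1&=\tfrac18(4-\lambda^2)-\tfrac12R,\\
4L_1-\beta G_0+\lambda(J-F)_1&=0,\\
6G_2+(3+2\beta)G_0+\beta L_1-\tfrac{5\lambda}2(F+J)_1&=\tfrac\lambda{16}(18+2\beta-\lambda^2).
\end{aligned}\tag{B.4}
$$

Eliminating $G_{-2}$ and $L_{-1}$ from the first three lines also removes $J_{-1}$, and gives $G_0$ as in (3.5). The next three lines give $L_1$, $F_1$ and $J_1$. The last gives $G_2$. This proves (3.3)–(3.5).

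*The remaining integral.* Define $\delta\Psi$ by replacing $\chi$ in (A.2) with $\delta\chi=-\frac i2r\chi$. This function obeys the equation for $\chi$ with source $-i\chi'$. Repeating the verification of (A.2), we find that $\delta\Psi$ obeys (A.1) with an extra term $u/z$ on the right of the first equation. Therefore

$$
\frac d{dz}\big(\Psi^\dagger\delta\Psi'-\Psi'^\dagger\delta\Psi\big)=\frac{|u|^2}z . \tag{B.5}
$$

It remains to evaluate the real part of the bracket at the two ends.

At large $z$, $\delta\Psi\simeq-\frac i2\partial_\theta\Psi$ in the notation of (A.3). The real part of the bracket is

$$
|\Psi|^2\,{\rm Re}\,\partial_\theta\ln I=\tfrac12|\Psi|^2\big[\ln2z-{\rm Re}\,\psi(\tfrac{i\lambda}2)\big].
$$

At $z=0$ the $u$ component does not contribute, since $u=O(z^{1/2-|{\rm Re}\,\nu|})$ and $\delta u=O(z)$. For the $v$ component,

$$
\delta v_+(0)=\tfrac{i\lambda}2a_1,\qquad\delta v_+'(0)=-\tfrac\lambda2b_1 .
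$$

The bracket equals $\frac12\lambda^2(a_0^*b_1+b_0^*a_1)$ for $\Psi_+$, and its conjugate for $\Psi_-$. Summing with the weights $N_\pm$ gives (3.6).

## Appendix C: The Limit of Large Mixing

*Scaling limit.* Let $\lambda\to\infty$ at fixed $x$. Since $N_+/N_-=e^{-\pi\lambda}$, only $\Psi_-$ matters. Run its contour down the imaginary axis to $r=-i\pi/2$ and then to the right. On the second leg $\chi_-=O(e^{-\pi\lambda/2})$, which cancels the exponential in $N_-$.

On the first leg put $r=-i\eta/\lambda$. The equation for $\chi$ becomes Bessel's equation, and $\chi_-\to\chi_\infty=\sqrt{2\eta/\pi}\,K_\nu(\eta)$. Its moments are

$$
d_j\equiv\int_0^\infty d\eta\,\eta^j\chi_\infty=\frac{2^j}{\sqrt\pi}\,\Gamma\Big(\frac{j+\Delta}2\Big)\Gamma\Big(\frac{j+3-\Delta}2\Big).
$$

With $y=\lambda z$ we find $v_-(0)\to id_0$, so that $R/2\simeq N_-d_0^2$. We also find $u_-\to iU(y)$, where

$$
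U(y)=y\int_0^\infty\frac{d\eta}{\eta^2}\,e^{-y/\eta}\chi_\infty(\eta),\qquad\int_0^\infty dy\,y^{j}\,U=\Gamma(j+2)\,d_j. \tag{C.1}
$$

*Variance.* Both components of $\Psi_-$ fall as $e^{-2\sqrt y}$, up to powers. The amplified part of each moment therefore comes from $z\sim1/\lambda$, and

$$
(G_0,L_1)=\frac R{2\lambda}(\hat G,\hat L),\qquad(F_1,J_1)=\frac R{2\lambda^2}(\hat F,\hat J),\qquad G_2=O(R/\lambda^3),
$$

with finite limits for the hatted quantities.

In (3.6) we have $a_0\simeq b_1\simeq id_0/\lambda$, $a_1\simeq-d_1/\lambda^2$ and $b_0\simeq d_{-1}=d_1/\beta$. Thus $2\beta M\simeq\frac R2(q-\beta)$, where $q=d_1^2/d_0^2$. The last four lines of (B.4) become

$$
3\hat G-2\hat L=q-\beta,\qquad3\hat G+2\hat L=1,
$$

$$
\hat J-\hat F=\beta\hat G-4\hat L,\qquad\tfrac52(\hat F+\hat J)=(3+2\beta)\hat G+\beta\hat L .
$$

Solving gives $\hat F=S(x)$. Since $A_s\Lambda^2=RH^2/4\pi^2\lambda^2$, this proves (4.4) and (4.5).

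As a check, at $x=2$ we have $\chi_\infty=e^{-\eta}$. Direct integration of (C.1) gives $\int dy\,y\,U^2=\frac15$, as required.

*Squeezed limit.* Let $T(z)=-z\sum_\pm N_\pm u_\pm(z)v_\pm(0)^*$, which is $k^3\langle\sigma_k(z)\pi_{-k}(0)\rangle$. The vertex $-\frac16E'''\sigma^3$ gives

$$
B_\pi=-\frac{2E'''}{k_L^3k_S^3}\int_0^\infty\frac{dz}{z^4}\,{\rm Im}\big[T(zk_L/k_S)\,T(z)^2\big]. \tag{C.2}
$$

The real part of $T$ is ${\rm Re}\,T\simeq-R\,yU(y)/2\lambda d_0$. For the long mode we need its small-$y$ limit,

$$
yU\to u_0\,y^\Delta,\qquad u_0=2^{1-\Delta}\Gamma(\tfrac32-\Delta)\Gamma(2-\Delta)/\sqrt\pi .
$$

The imaginary part of $T$ is a commutator. Among the four small-$z$ solutions, $\Psi_e$ has a nonzero Wronskian only with $\Psi_o$, and that Wronskian equals one. Hence ${\rm Im}\,T=-\frac12zu_o$. This is $O(z^3)$ and negligible for the long mode.

In the scaling limit, (A.1) becomes $\partial_y^2u+\beta u/y^2=v/y$ and $\partial_y^2v=u/y$. Its series solution is

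$$
u_o=\frac1{\lambda x}\sum_{n\ge0}\frac{y^{2n+2}}{4^n\,(2n+1)!\,(1+\frac\Delta2)_n\,(\frac{5-\Delta}2)_n}.
$$

Inserting these expressions in (C.2) gives

$$
B_\pi=\frac{2E'''}\lambda\,\mathcal C\,P_\pi(k_L)P_\pi(k_S)\Big(\frac{k_L}{k_S}\Big)^\Delta,\qquad\mathcal C=\frac{u_0}{d_0^2}\int_0^\infty dy\,y^{\Delta-2}\,U\,\lambda u_o ,
$$

where $P_\pi=R/2k^3$.

For large $y$, $U$ decays and $u_o$ grows with the same WKB exponent. The integrand then falls as $y^{\Delta-3/2}$, so the integral converges for $\Delta<\frac12$. The scaling limit fails for $y\gtrsim\lambda^2$, but that range contributes only at relative order $\lambda^{2\Delta-1}$.

All terms of the series are positive, so we may integrate term by term using (C.1). After applying the duplication formula, two pairs of Pochhammer symbols cancel:

$$
\int_0^\infty dy\,y^{\Delta-2}\,U\,\lambda u_o=\frac{2^{\Delta-1}\Gamma(\Delta)\Gamma(\Delta+2)}x\;{}_2F_1\Big(\Delta,\frac{3+\Delta}2;\frac{5-\Delta}2;1\Big).
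$$

Gauss's summation formula now gives $\mathcal C$ as stated in (4.3). Converting with $\zeta=-H\pi/\dot\varphi$ gives $f_{\rm NL}=-\frac56\gamma\,\mathcal C$.
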